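\documentclass[11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amsthm,amssymb,esint,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\begin{document}

\title[Supercritical fractional Mean Field Games]{Regularity of supercritical fractional mean field games with local coupling in the whole space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider time-dependent Mean Field Games in $\R^d$ with quadratic Hamiltonian, local coupling $m^\alpha$, and pure jump L\'evy noise of order less than one. Such noise is too weak to prevent shocks, and we show that the coupling provides the missing regularity. In every dimension, for every $\alpha>0$, and for every L\'evy measure of order less than one, the equilibrium density is bounded and continuous and the value function is Lipschitz at interior times. Both equations hold in the strong sense wherever the density is positive. No ellipticity, symmetry or moments are assumed. For fractional Laplacians and similar operators, the system holds classically outside a closed set of measure zero that carries no players. An example shows that this set cannot be removed.
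\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This paper is about the regularity of solutions of the Mean Field Game (MFG) system
\begin{align}\label{MFG}
\begin{cases}
-\partial_t u-\LL u+\frac12|Du|^2=m^\alpha+V(t,x) &\text{in } Q:=(0,T)\times\R^d,\\[0.1cm]
\partial_t m-\LL^*m-\dv(mDu)=0 &\text{in } Q,\\[0.1cm]
m(0)=m_0,\qquad u(T)=g,
\end{cases}
\end{align}
where $\alpha>0$ and $d\geq1$ are arbitrary and $\LL$ is a L\'evy operator of order less than one:
\begin{align}\label{L}
\LL\varphi(x)=\int_{\R^d}\big(\varphi(x+z)-\varphi(x)\big)\,d\mu(z),\qquad
[\mu]:=\int_{\R^d}1\wedge|z|^\sigma\,d\mu(z)<\infty
\end{align}
for some $\sigma\in(0,1)$. The main example is $\LL=-(-\Delta)^{s/2}$ with $0<s<1$.

\subsection*{Background}
MFGs \cite{LL,HMC} describe Nash equilibria in large populations. In \eqref{MFG} a typical player steers $dZ_t=q_t\,dt+dL_t$, where $L_t$ is the L\'evy process generated by $\LL$, and pays
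\[
\E\Big[\int_0^T\Big(\tfrac12|q_t|^2+m(t,Z_t)^\alpha+V(t,Z_t)\Big)dt+g(Z_T)\Big].
\]
The first equation in \eqref{MFG} is the Hamilton-Jacobi-Bellman (HJB) equation of this player. The second is the Fokker-Planck (FP) equation for the population.

Ersland and Jakobsen \cite{EJ} constructed classical solutions of such systems in the whole space. For local couplings they need the noise to be nondegenerate of order greater than one, and either the coupling to be bounded or the Hamiltonian to be Lipschitz. All three conditions fail for \eqref{MFG}. Below order one, the \emph{supercritical} range, the drift dominates the noise at small scales. Heat kernel estimates then give no control of the nonlinear terms, and shocks form even without coupling \cite{ADV}. This range contains many of the jump processes used in modelling, such as compound Poisson and variance gamma processes and CGMY processes with $Y<1$ \cite{CT}.

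\medskip
\noindent{\bf Main results.} For all $d$ and $\alpha$, and with no smallness conditions, we prove:
\begin{itemize}
\item[(i)] \emph{Regularity for every operator \eqref{L}.} At interior times $m$ is bounded and continuous and $u$ is Lipschitz, and $(u,m)$ is a strong solution in $\{m>0\}$. See Theorem \ref{main}.
\item[(ii)] \emph{Classical solvability off a null set.} For nondegenerate jumps with a regular density, \eqref{MFG} holds classically in an open set of full measure. See Theorem \ref{classical}.
\item[(iii)] \emph{Sharpness.} For smooth data, $u$ can fail to be $C^1$ on $\{m=0\}$. See Proposition \ref{shock}.
\end{itemize}

\noindent{\bf Secondary results:}
\begin{itemize}
\item[(iv)] \emph{Fractional HJB equations:} almost Lipschitz bounds that use no smoothing from the noise, Lemma \ref{HJB}.
\item[(v)] \emph{The system without noise:} a local oscillation estimate with explicit dependence on the size of the boundary data, Proposition \ref{first}.
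\end{itemize}

The source of regularity is visible after linearising at a constant density $\bar m$. For $\LL=-(-\Delta)^{s/2}$ one finds the space-time symbol $\tau^2+|\xi|^{2s}+\alpha\bar m^\alpha|\xi|^2$. When $s<1$, the principal part comes from the coupling and is elliptic. There are two obstacles to using this. The ellipticity degenerates when $m$ is small or $Du$ is large. Moreover, jumps connect these degenerate regions to all others and destroy the maximum principles of the noiseless system.

We therefore compare the equilibrium, in each small space-time ball, with a solution of the noiseless system. At scale $R$ the error is a power of $R$. By (iv) the relevant gradients are only a power of $\log\frac1R$, and by (v) the resulting loss is smaller than any power of $\frac1R$. This margin allows an induction on scales, which gives boundedness and continuity of $m$ together.

The results have three limitations. The Hamiltonian is quadratic, since we use Galilean invariance. The estimates are interior in time. Nothing is proved for orders greater than or equal to one.

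\subsection*{Literature}
For fractional MFGs of order greater than one, we refer to \cite{CCDNV} for stationary problems, \cite{CG,EJ} for parabolic problems, and \cite{JR} for the master equation. Unbounded local couplings are treated in \cite{CCDNV} under growth restrictions. For orders at most one, Cirant and Goffi \cite{CG} obtain weak solutions on the torus with smoothing couplings. We know of no earlier regularity theorem for time-dependent games with a local coupling and supercritical jumps. For Brownian noise, the Hopf-Cole transform handles all $\alpha$ \cite{CLLP}, but it is not available for \eqref{MFG}.

The closest methods come from MFGs without noise. The elliptic reformulation is due to Lions \cite{Lions}. It gives smooth solutions when the coupling tends to $-\infty$ as $m\to0$ \cite{Mu,Po}. For power couplings there are variational weak solutions \cite{CGPT}, Sobolev estimates \cite{PS,GM}, $L^\infty$ bounds \cite{LS}, and a detailed regularity theory in one dimension \cite{CMP,Mu2}. Section \ref{sec:first} is inspired by work on very degenerate elliptic equations \cite{SV,CF}. In particular, the idea of combining an alternative for directional derivatives with Savin's small perturbation theory \cite{Sa} comes from Colombo and Figalli \cite{CF}. Averaging a rough cost over a bundle of trajectories follows \cite{AF,CMS}.

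\subsection*{Outline of paper}
Section \ref{sec:prelim} fixes notation and Section \ref{sec:main} states the results. Section \ref{sec:HJB} treats the HJB equation, Section \ref{sec:trunc} a game with truncated coupling, and Section \ref{sec:first} the system without noise. The comparison argument is in Section \ref{sec:comp}. The main theorems are proved in Sections \ref{sec:pf1} and \ref{sec:pf2}. Existence and uniqueness of equilibria is shown in Appendix \ref{app}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and spaces}
Points of $\R^{d+1}$ are written $X=(t,x)$, and $B_r(X)$ is a ball in $\R^{d+1}$. We write $D$ for the gradient in $x$, $\nabla=(\partial_t,D)$, and $Q_\tau=(\tau,T-\tau)\times\R^d$. We fix an even mollifier $\rho\geq0$ on $\R^d$, supported in the unit ball and with $\rho(0)>0$, and let $\rho_r=r^{-d}\rho(\cdot/r)$. By $\zeta$ we denote a random vector with density $\rho$, independent of everything else. We also set
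\[
\Phi[v]=-\partial_tv+\tfrac12|Dv|^2,\qquad \omega_\kappa(r)=\exp\Big(-\kappa\sqrt{\log^+(1/r)}\Big).
\]
Since $\omega_\kappa(2^{-k}r)\leq\omega_{\kappa/2}(r)\,\omega_{\kappa/2}(2^{-k})$ for $r\leq1$, we have the Dini property
\begin{align}\label{dini}
\sum_{k\geq0}\omega_\kappa(2^{-k}r)\leq C_\kappa\,\omega_{\kappa/2}(r),\qquad 0<r\leq1 .
\end{align}

\subsection{Nonlocal operators}
The adjoint $\LL^*$ is given by \eqref{L} with $-z$ in place of $z$. The process $L_t$ is the sum of its jumps and $1\wedge|z|^\sigma$ is subadditive, so
\begin{align}\label{moment}
\E\big(1\wedge|L_t|^\sigma\big)\leq[\mu]\,t .
\end{align}

\begin{lemma}\label{Lholder}
Let $\sigma<\gamma'\leq1$, and let $\varphi$ be bounded and $\gamma'$-H\"older on a strip $I\times\R^d$. Then $\|\LL\varphi\|_{C^{\gamma'-\sigma}}\leq C[\mu]\|\varphi\|_{C^{\gamma'}}$. If $\varphi_n$ is bounded in $C^{\gamma'}$ and $\varphi_n\to\varphi$ locally uniformly, then $\LL\varphi_n\to\LL\varphi$ locally uniformly.
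\end{lemma}
\begin{proof}
Use $\min(|z|,h)^{\gamma'}\leq h^{\gamma'-\sigma}(1\wedge|z|^\sigma)$ for $h\leq1$, and dominated convergence.
\end{proof}

\subsection{Flows and the FP equation}
A \emph{flow} is a pair $(m,b)$, where $m(t)$ is a weakly continuous curve of probability measures, $m\in L^1(Q)$, $m(0)=m_0$, $\int_Qm|b|^2<\infty$, and
$\partial_tm-\LL^*m+\dv(mb)=0$ in distributions. By mollification and cut-off,
\begin{align}\label{FP}
\int_{\R^d}\varphi\,dm\,\Big|_{t_1}^{t_2}=\int_{t_1}^{t_2}\!\!\int_{\R^d}m\big(\partial_t\varphi+b\cdot D\varphi+\LL\varphi\big)
\end{align}
for all bounded Lipschitz functions $\varphi$ on $[t_1,t_2]\times\R^d$.

\section{Existence, uniqueness and regularity for supercritical MFG systems}\label{sec:main}

\subsection{Assumptions}
Throughout the paper we assume:
\begin{description}
\item[(L1)] $\mu\geq0$ is a measure on $\R^d\setminus\{0\}$ with $[\mu]<\infty$ for some $\sigma\in(0,1)$.
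\item[(A1)] $V\in W^{1,\infty}(Q)$, $g\in W^{1,\infty}(\R^d)$, and $m_0\in L^{1+\alpha}(\R^d)$ is a probability density.
\end{description}
After adding constants we may suppose that $V,g\geq0$. A compensator as in \cite{EJ} adds a constant drift, which is removed by passing to a moving frame. For classical solutions we also use:
\begin{description}
\item[(L2)] The support of $\mu$ in $\R^d$ contains a neighbourhood of the origin.
\item[(L3)] $\mu$ has a density that belongs to $W^{1,1}(\{|z|>\eps\})$ for every $\eps>0$.
\item[(A2)] $DV\in W^{1,\infty}(Q)$.
\end{description}
Conditions (L1)--(L3) hold for $-(-\Delta)^{s/2}$ with $s<1$, and for the variance gamma and CGMY ($Y<1$) generators. Condition (L1) alone also allows atoms, one-sided jumps, and jumps confined to a subspace.

\subsection{Regularity of the equilibrium}
Given a price $\pi\geq0$ on $Q$, a player whose law follows the flow $(\tilde m,\tilde b)$ pays
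\[
\mathcal I_\pi(\tilde m,\tilde b)=\int_Q\tilde m\Big(\tfrac12|\tilde b|^2+V+\pi\Big)+\int_{\R^d}g\,d\tilde m(T).
\]

\begin{definition}
An \emph{equilibrium} is a flow $(m,b)$ with $m\in L^{1+\alpha}(Q)$ that minimises $\mathcal I_{m^\alpha}$ among all flows with density in $L^{1+\alpha}(Q)$. We identify drifts that agree $m$-a.e.
\end{definition}

\begin{thm}\label{main}
Assume {\rm(L1)} and {\rm(A1)}. There is a unique equilibrium $(m,b)$, and there is a function $u$, with the following properties.
\begin{itemize}
\item[(a)] $m$ is continuous in $Q$, and for every $\tau>0$,
\[
m(t,x)^\alpha\leq C\big(1+t^{-2}+(T-t)^{-2}\big),\qquad |m(X)-m(Y)|\leq C_\tau\,\omega_\kappa(|X-Y|)\ \text{ in } Q_\tau .
\]
\item[(b)] $\|u\|_{W^{1,\infty}(Q_\tau)}\leq C_\tau$, $u$ is a viscosity solution of the HJB equation in \eqref{MFG} in all of $Q$, and $u(t)\to g$ in $L^1_{\rm loc}$ as $t\to T$.
\item[(c)] In the open set $\Omega=\{m>0\}$ we have $u\in C^1$, $b=-Du$, and $m,Du\in W^{1,p}_{\rm loc}$ for all $p<\infty$. Hence the FP equation in \eqref{MFG} holds in distributions in $Q$ and a.e.\ in $\Omega$.
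\end{itemize}
Here $\kappa>0$ depends only on $d,\alpha,\sigma$. The constants $C$ and $C_\tau$ depend in addition on $T$ and on upper bounds for $[\mu]$ and the norms in {\rm(A1)}.
\end{thm}

By Lemma \ref{Lholder}, $\LL u$ is a continuous function, so in (b) it is evaluated pointwise.

\subsection{Classical solutions}

\begin{thm}\label{classical}
Assume {\rm(L1)}, {\rm(A1)} and {\rm(A2)}, and let $u,m,\Omega$ be as in Theorem \ref{main}.
\begin{itemize}
\item[(a)] If {\rm(L2)} holds, then $Q\setminus\Omega$ has Lebesgue measure zero, and $u$ is unique.
\item[(b)] If {\rm(L3)} holds, then $m,Du\in C^1(\Omega)$, and both equations in \eqref{MFG} hold at every point of $\Omega$.
\end{itemize}
\end{thm}

\begin{proposition}\label{shock}
For all $d\geq1$, $\alpha>0$ and $s\in(0,1)$, there are $\nu,T>0$ and smooth data with $m_0>0$ such that $u\notin C^1(Q)$ when $\LL=-\nu(-\Delta)^{s/2}$.
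\end{proposition}

\section{Fractional Hamilton-Jacobi-Bellman equations}\label{sec:HJB}
Let $h\geq0$, and let $U\geq0$ be bounded and continuous on $[t_1,t_2]\times\R^d$. Assume the dynamic programming principle
\begin{align}\label{DPP}
U(t,x)=\inf_q\E\Big[\int_t^{t+\tau}\Big(\tfrac12|q_s|^2+h(s,Z_s)\Big)ds+U(t+\tau,Z_{t+\tau})\Big]
\end{align}
for $t_1\leq t<t+\tau\leq t_2$. Here $q$ is an adapted control and $Z_s=x+\int_t^sq+L_s-L_t$.

\begin{lemma}\label{HJB}
Let $\tau_0\in(0,1]$. Assume $[\mu]\leq K$, $\rho_1*U\leq K$, and $\rho_r*h\leq K\log\frac2r$ for $r\leq1$. Then the following holds in $[t_1,t_2-\tau_0]\times\R^d$.
\begin{itemize}
\item[(a)] $U\leq C$, and $|U(X)-U(Y)|\leq C|X-Y|\log^4\frac2{|X-Y|}$ for $|X-Y|\leq1$.
\item[(b)] If also $h\leq K$ and $|h(s,x+y)-h(s,x)|\leq K\omega_\kappa(|y|)$, then $|\nabla U|\leq C_\kappa$.
\end{itemize}
The constants depend only on $K,\tau_0,d,\sigma$, and on $\kappa$ in {\rm(b)}.
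\end{lemma}

\begin{proof}
(a) Use the control $\zeta/\tau_0$ on $[t,t+\tau_0]$ and average in $\zeta$. This gives $U\leq C$.

Let $|y|\leq1$, $\tau\leq\tau_0$, and $r(s)=\min(s-t,t+\tau-s)$. Let $q$ be nearly optimal in \eqref{DPP}. Starting from $x\pm y$, use the controls $q\mp y/\tau+\dot r\zeta$. Both trajectories end at $Z_{t+\tau}$. Add the two costs, average in $\zeta$, and use $h\geq0$ along $Z$. The cross terms cancel, and with $\tau=\tau_0|y|$ we get
\[
U(t,x+y)+U(t,x-y)-2U(t,x)\leq\frac{|y|^2}\tau+\tau+2K\int_t^{t+\tau}\!\!\log\frac2{r(s)}\,ds\leq|y|\,\ell(|y|),
\]
where $\ell(r)=C\log\frac2r$. Let $S(y)=(U(t,x+y)-U(t,x))/|y|$. Applied at $x+y$, this inequality gives $S(y)\geq S(2y)-\ell(|y|)$. We double $y$ until its length exceeds $\frac12$ and find $S(y)\geq-C\log^2\frac2{|y|}$. Since $x$ and $y$ are arbitrary,
\[
|U(t,x+y)-U(t,x)|\leq C|y|\log^2\tfrac2{|y|}.
\]
In particular, for all $y$ and all $\tau\leq1$, this difference is bounded both by $C(1\wedge|y|^\sigma)$ and by $C(|y|+\tau)\log^2\frac2\tau$.

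By \eqref{moment}, the control $\zeta$ in \eqref{DPP} now gives $U(t,x)\leq U(t+\tau,x)+C\tau\log^2\frac2\tau$. In the other direction, $h\geq0$ and Jensen's inequality give
\[
U(t,x)-U(t+\tau,x)\geq-C\tau+\inf_y\Big(\frac{|y|^2}{2\tau}-C(|y|+\tau)\log^2\tfrac2\tau\Big)\geq-C\tau\log^4\tfrac2\tau .
\]

(b) Repeat the estimate of second differences without $\zeta$, and with $\tau=\tau_0\wedge|y|\,\omega_\kappa(|y|)^{-1/2}$. The bound becomes $|y|^2/\tau+2K\tau\omega_\kappa(|y|)$, so we can take $\ell=C\omega_{\kappa/2}$. By \eqref{dini}, $U$ is Lipschitz in $x$. The estimates in $t$ then hold without logarithms.
\end{proof}

\section{The game with truncated coupling}\label{sec:trunc}
Fix a function $\beta:\R\to[0,\infty)$ that is smooth with $\beta'>0$ on $(0,\infty)$, and satisfies
\[
\beta(s)=(s^+)^{1/\alpha}\ \text{ for } s\leq1,\qquad \beta(s)\geq(s^+)^{1/\alpha}\ \text{ for all } s,\qquad \beta(s)=Ce^s\ \text{ for large } s .
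\]
Let $f$ be the inverse of $\beta$ on $[0,\infty)$, and let $G(s)=\int_0^s\beta$. Then $f(m)\leq C\log(2+m)$ and
\begin{align}\label{Gprop}
G\leq C\beta,\qquad \beta\leq C(1+G),\qquad \beta(s+1)\leq C(1+\beta(s)).
\end{align}
For $M\geq1$ let $f_M(m)=M^\alpha f(m/M)$, and let $f_\infty(m)=m^\alpha$. Thus $f_M\leq f_\infty$, with equality on $[0,M]$. The primitive $F_M(m)=\int_0^mf_M$ satisfies $mf_M(m)\leq CF_M(m)$. We define
\[
\mathcal J_M(m,b)=\mathcal I_0(m,b)+\int_QF_M(m),\qquad 1\leq M\leq\infty .
\]

In this section $M<\infty$ is fixed, $(m,b)$ is the minimiser of $\mathcal J_M$ from Lemma \ref{exist}, and $\pi=f_M(m)$. Since $\pi^{1+1/\alpha}\leq m\pi\leq CF_M(m)$, and by Jensen's inequality for the logarithm,
\begin{align}\label{pibounds}
\int_Q\pi^{1+1/\alpha}\leq C\min\mathcal J_\infty,\qquad \rho_r*\pi\leq CM^\alpha\log\tfrac2r\quad(r\leq1).
\end{align}

Let $r_n(t)=t\wedge\frac1n$ and $\pi_n(t)=\rho_{r_n(t)}*\pi(t)$. Let $u_n$ be the value function with running cost $\frac12|q|^2+V+\pi_n$ and terminal cost $g$. The function $\pi_n$ is bounded by an integrable function of $t$, and is uniformly Lipschitz in $x$ for $t\geq t_1>0$. Hence $u_n$ is bounded and uniformly continuous on $\overline Q$, Lipschitz for $t\geq t_1$, and satisfies \eqref{DPP} with $h=V+\pi_n$. Constant controls in \eqref{DPP} show that
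\begin{align}\label{sub}
\Phi[u_n]\leq\pi_n+V+\LL u_n\quad\text{a.e.}
\end{align}
The zero control and \eqref{pibounds} give
\begin{align}\label{upper}
\begin{split}
\rho_1*u_n(t,x)\leq{}&\E\Big[\int_t^T\rho_1*V(s,x+L_{s-t})\,ds+\rho_1*g(x+L_{T-t})\Big]\\
&+C(\min\mathcal J_\infty)^{\frac\alpha{1+\alpha}}(T-t)^{\frac1{1+\alpha}} .
\end{split}
\end{align}
Since $V,\pi_n,g\geq0$ and $g$ is bounded and Lipschitz, we also have
\begin{align}\label{lower}
u_n\geq0,\qquad u_n\geq g-C(T-t).
\end{align}
The constants in \eqref{upper} and \eqref{lower} are independent of $n$ and $M$. By Lemmas \ref{HJB}(a) and \ref{Lholder}, along a subsequence $u_n\to u$ and $\LL u_n\to\LL u$ locally uniformly in $Q$.

The next lemma says that $b$ is asymptotically optimal for $u_n$. By \eqref{sub},
\begin{align}\label{defect}
e_n:=\partial_tu_n+b\cdot Du_n+\LL u_n+\tfrac12|b|^2+V+\pi_n\geq\tfrac12|Du_n+b|^2 .
\end{align}

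\begin{lemma}\label{optimal}
As $n\to\infty$, $me_n\to0$ and $m\pi_n\to m\pi$ in $L^1(Q)$.
\end{lemma}
\begin{proof}
Let $F_M^*$ be the convex conjugate of $F_M$. By the Young and Jensen inequalities,
\[
\int_Qm\pi_n\leq\int_Q\big(F_M(m)+F_M^*(\pi_n)\big)\leq\int_Q\big(F_M(m)+F_M^*(\pi)\big)=\int_Qm\pi .
\]
Since $\pi_n\to\pi$ a.e., the second claim follows from the lemmas of Fatou and Scheff\'e.

Let $Z$ start from the law $m_0$, with a control $q$ whose cost is at most $\int u_n(0)m_0+\frac1n$. Let $\tilde m(t)$ be the law of $\tilde Z_t=Z_t+r_n(t)\zeta$, and let $\tilde b(t,x)=\E[q_t+\dot r_n\zeta\,|\,\tilde Z_t=x]$. By It\^o's formula, $(\tilde m,\tilde b)$ is a flow. Since $\tilde m\leq Cr_n^{-d}$, we have $\int_QF_M(\tilde m)<\infty$. Moreover $\int\tilde m\pi\,dx=\E\,\pi_n(t,Z_t)$ and $\int\dot r_n^2\leq\frac1n$. As $V$ and $g$ are Lipschitz, Lemma \ref{exist} gives
\[
\mathcal I_\pi(m,b)\leq\mathcal I_\pi(\tilde m,\tilde b)\leq\int u_n(0)m_0+\frac Cn .
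\]
Now use $u_n$ in \eqref{FP} on $[t_1,T]$ and let $t_1\to0$. We obtain
\[
\int_Qme_n=\mathcal I_\pi(m,b)-\int u_n(0)m_0+\int_Qm(\pi_n-\pi)\leq\frac Cn .\qedhere
\]
\end{proof}

\section{Estimates for the system without noise}\label{sec:first}
In this section constants depend only on $d$ and $\alpha$. For $\delta\in(0,\frac12]$, choose a smooth $\beta_\delta>0$ with $\beta_\delta'>0$ on $\R$, $\beta_\delta=\beta$ on $[\delta,\infty)$, and $\int_{-\infty}^\delta\beta_\delta\leq\delta$. Then $G_\delta(s)=\int_{-\infty}^s\beta_\delta$ satisfies $|G_\delta-G|\leq\delta$.

Given $w\in C^\infty(\overline B_1)$, let $v$ minimise $\int_{B_1}G_\delta(\Phi[v])$ subject to $v=w$ on $\partial B_1$. The integrand is a smooth function of $\nabla v$ with positive definite Hessian. The boundary data satisfy the bounded slope condition with constant $\|\nabla w\|_\infty+\|\nabla^2w\|_\infty$. By the classical theory \cite[Section 11.3]{GT}, $v$ exists, $v\in C^\infty(\overline B_1)$, and
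\begin{align}\label{HH}
\osc v\leq\osc w,\qquad\|\nabla v\|_\infty\leq\|\nabla w\|_\infty+\|\nabla^2w\|_\infty .
\end{align}
We write $\psi=\Phi[v]$ and $\hat m=\beta_\delta(\psi)$. The Euler-Lagrange equation is $\partial_t\hat m-\dv(\hat mDv)=0$. Testing it with $w-v$ and using the convexity of $G_\delta$, we get
\begin{align}\label{gap}
\int_{B_1}\big(G_\delta(\Phi[w])-G_\delta(\psi)\big)\geq\int_{B_1}\hat m\,(\Phi[w]-\psi)=\frac12\int_{B_1}\hat m|Dv-Dw|^2 .
\end{align}
From now on we assume $|\nabla w|\leq A$ for some $A\geq2$, so that $\osc v\leq2A$.

We will use the following special case of Savin's theorem.

\begin{thm}[\cite{Sa}]\label{savin}
Let $\mathcal A(\xi)$, $\xi\in\R^{d+1}$, be continuous nonnegative symmetric matrices. Assume that $\Lambda^{-1}I\leq\mathcal A\leq\Lambda I$ and $\|\mathcal A\|_{C^2}\leq\Lambda$ on $\{|\xi|\leq\frac14\}$. There are $c,C>0$, depending only on $d$ and $\Lambda$, such that every $C^2$ solution of $\operatorname{tr}(\mathcal A(\nabla v)\nabla^2v)=0$ in $B_1$ with $|v|\leq c$ satisfies $\|v\|_{C^{2,1/2}(B_{1/2})}\leq C$.
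\end{thm}

We first show that $v$ is regular near any point where $\psi$ is almost maximal. No lower bound on $\psi$ is assumed near that point.

\begin{lemma}\label{nearmax}
There is $\eps_0\in(0,1)$ with the following property. Let $B_r(X_0)\subset B_1$, $\psi_0=\psi(X_0)\geq2\delta$, $c_0=\sqrt{\psi_0\wedge1}$, and $p_0=Dv(X_0)$. Assume that
\begin{align}\label{nm}
\psi\leq\psi_0+\eps_0c_0^2\quad\text{in } B_r(X_0).
\end{align}
Then $1+|p_0|\leq CA/r$. Moreover, with $r'=c\,c_0\,r\,(1+|p_0|)^{-2}$,
\[
|\psi-\psi_0|\leq\tfrac12c_0^2,\qquad|Dv-p_0|\leq1,\qquad|\nabla\psi|+|\nabla Dv|\leq\frac C{r'}\qquad\text{in } B_{r'}(X_0).
\]
\end{lemma}

\begin{proof}
We write $\eps$ for $\eps_0$, which is chosen small at the end.

\smallskip
\noindent1. (Change of frame). Let $\tau=r/(1+|p_0|)$ and $\Gamma(s,y)=\tau(s,c_0y-sp_0)$. Then $\Gamma B_1\subset B_r$ and $\|\Gamma^{-1}\|\leq(1+|p_0|)/(c_0\tau)$. For $Y=(s,y)\in B_1$ define
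\[
\tilde v(Y)=\frac{v(X_0+\Gamma Y)-v(X_0)-\nabla v(X_0)\cdot\Gamma Y}{c_0^2\tau}.
\]
Then $D\tilde v=(Dv-p_0)/c_0$ and $\Phi[\tilde v]=(\psi-\psi_0)/c_0^2\leq\eps$. The function $\tilde v$ solves the same Euler-Lagrange equation as $v$, with $\beta_\delta$ replaced by $\tilde\beta(s)=\beta_\delta(\psi_0+c_0^2s)/\beta(\psi_0)$. That is, $\operatorname{tr}(\mathcal A(\nabla\tilde v)\nabla^2\tilde v)=0$, where for $\xi=(\xi_0,\xi')$,
\[
\mathcal A(\xi)=\tilde\beta'\,(-1,\xi')\otimes(-1,\xi')+\tilde\beta\,\operatorname{diag}(0,I_d),
\]
and $\tilde\beta,\tilde\beta'$ are evaluated at $-\xi_0+\frac12|\xi'|^2$.

On $[-\frac12,\frac12]$ we have $\tilde\beta(s)=(1+s)^{1/\alpha}$ for small $\psi_0$, and $\tilde\beta(s)=e^s$ for large $\psi_0$. The remaining $\psi_0$ lie in a compact subset of $(0,\infty)$. Hence $\mathcal A$ is uniformly elliptic and bounded in $C^2$ on the set where $|\xi'|\leq1$ and $|-\xi_0+\frac12|\xi'|^2|\leq\frac12$, uniformly in $\psi_0$ and $\delta$.

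\smallskip
\noindent2. (Weak Harnack inequality). The function $E=\partial_s\tilde v+\eps$ satisfies
\[
E\geq\tfrac12|D\tilde v|^2,\qquad E(0)=\eps,\qquad\nabla\cdot\big(\mathcal A(\nabla\tilde v)\nabla E\big)=0 .
\]
Where $E<\frac14$ we have $|D\tilde v|\leq1$ and $-\frac14\leq\Phi[\tilde v]\leq\eps$, so the equation is uniformly elliptic there. The function $W=E\wedge\frac14$ is a nonnegative supersolution, and $\nabla W=0$ a.e.\ on $\{E\geq\frac14\}$. It therefore remains a supersolution when we replace the matrix by $I$ on that set.

The weak Harnack inequality \cite[Theorem 8.18]{GT} gives $\int_{B_{1/2}}W\leq C\eps$. Testing with a squared cut-off times $(W+\eps)^{-1}$ gives $\int_{B_{1/2}}|\nabla W|^2(W+\eps)^{-2}\leq C$. By the Cauchy-Schwarz inequality,
\begin{align}\label{W11}
\int_{B_{1/2}}\big(W+|\nabla W|\big)\leq C\eps^{1/2}.
\end{align}

\noindent3. (Flatness). Fix a cube $\mathcal Q=(-l,l)^{d+1}\subset B_{1/2}$. Call an axis-parallel segment across $\mathcal Q$ \emph{good} if $W\leq\eps^{1/4}$ on it. On good segments $|\nabla\tilde v|\leq C\eps^{1/8}$. By \eqref{W11}, the other segments fill a set of measure at most $C\eps^{1/4}$.

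Join two independent uniform points of $\mathcal Q$ by changing one coordinate at a time. With probability at least $1-C\eps^{1/4}$, all $d+1$ legs lie on good segments. Hence there is a constant $k$ such that $|\tilde v-k|\leq C\eps^{1/8}$ in $\mathcal Q$ outside a set $\mathcal N$ of measure at most $C\eps^{1/4}$.

Integrating $\Phi[\tilde v]\leq\eps$ along a straight line gives
\[
\tilde v(s,y)\leq\tilde v(s',y')+\frac{|y-y'|^2}{2(s'-s)}+\eps(s'-s)\qquad\text{for } s<s'.
\]
Let $(s,y)\in\frac12\mathcal Q$ and $h=C\eps^{1/(4d+4)}$ with $C$ large. Each of the two sets $\{h<\pm(s'-s)<2h,\ |y'-y|<h\}$ contains a point outside $\mathcal N$. Comparing with these two points gives $|\tilde v(s,y)-k|\leq Ch$. Since $\tilde v(0)=0$, it follows that $|\tilde v|\leq Ch$ in $B_{l/2}$.

\smallskip
\noindent4. (Conclusion). For $\eps$ small, Theorem \ref{savin} and interpolation give $|\nabla\tilde v|,|\nabla^2\tilde v|\leq\frac14$ in $\overline B_{l/4}$. Undoing the change of frame gives the estimates in $B_{r'}(X_0)$. Finally, for $s=l/4$,
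\[
v(X_0+\Gamma(s,0))-v(X_0)=c_0^2\tau\,\tilde v(s,0)-\tau s\big(\psi_0+\tfrac12|p_0|^2\big)\leq-\tfrac12\tau s|p_0|^2 .
\]
Thus $\tau|p_0|^2\leq CA$, which gives $1+|p_0|\leq CA/r$.
\end{proof}

\begin{proposition}\label{first}
There are $A_0$ and $C_1$ such that the following holds. Let $A\geq A_0$, $\theta=\exp(-C_1\log^2A)$ and $\delta\leq\theta$, and assume that
\[
\int_{B_1}\hat m\leq A,\qquad\int_{B_1}\hat m|Dv-Dw|^2\leq\theta .
\]
Then $\psi\leq C\log A$ in $B_{1/2}$, and
\[
\text{either}\quad\sup_{B_\theta}\hat m\leq\frac1A,\qquad\text{or}\quad\osc_{B_\theta}\hat m+\osc_{B_\theta}Dv\leq\frac1A .
\]
\end{proposition}

\begin{proof}
1. (Upper bound). Let $K=3(d+1)$. Let $X_0$ maximise $\psi(X)+K\log(1-|X|)$, and put $d_0=1-|X_0|$. If $\psi(X_0)\leq1$, the bound follows. Otherwise \eqref{nm} holds with $r=\eps_0d_0/(2K)$. By Lemma \ref{nearmax}, $\hat m\geq ce^{\psi(X_0)}$ in a ball of radius $cd_0^3A^{-2}$. Since $\int\hat m\leq A$, we get $e^{\psi(X_0)}d_0^K\leq CA^{2d+3}$. Hence $\psi\leq C\log A$ in $B_{1/2}$.

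\smallskip
\noindent2. (An almost maximal point). Suppose that $\hat m(Y_0)>1/A$ for some $Y_0\in B_\theta$. Then $\psi(Y_0)>A^{-\alpha}\geq2\delta$. There is an integer $J\leq C\log A$ such that $J$ iterations of $s\mapsto s+\eps_0(s\wedge1)$ take $A^{-\alpha}$ above the bound of step 1. Put
\[
\vartheta=A^{-\alpha-3},\qquad r_j=\vartheta^{J+1-j}\quad(0\leq j\leq J).
\]
Then $r_0\geq\exp(-C\log^2A)$. By taking $C_1$ large, we can make $\theta$ smaller than any fixed power of $r_0$.

If \eqref{nm} fails in $B_{r_j}(Y_j)$, let $Y_{j+1}$ be a point of this ball where it fails. All these points lie in $B_{1/2}$. By the choice of $J$, the process stops at some $j\leq J$. Then \eqref{nm} holds in $B_{r_j}(Y_j)$, and
\[
|Y_j|\leq\theta+\sum_{i<j}r_i\leq3\vartheta r_j .
\]
Let $c_0\geq A^{-\alpha/2}$, $p_0$ and $r'$ be as in Lemma \ref{nearmax} for this ball.

\smallskip
\noindent3. (The velocity at this point). The bound $1+|p_0|\leq CA/r_j$ gives $r'\geq\vartheta r_0^3$. In $B_{r'}(Y_j)$ we have $\hat m\geq c/A$. If $|p_0|\geq A+2$, then also $|Dv-Dw|\geq1$ there, and so $\theta\geq cA^{-1}(\vartheta r_0^3)^{d+1}$. This is false for $C_1$ large.

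Hence $|p_0|\leq A+2$, and $r'\geq cA^{-2-\alpha/2}r_j\geq4\vartheta r_j$. It follows that $B_\theta\subset B_{r'}(Y_j)$. In $B_\theta$ we have $\frac12A^{-\alpha}\leq\psi\leq C\log A$, so $\beta_\delta'(\psi)\leq A^C$. By Lemma \ref{nearmax},
\[
\osc_{B_\theta}\hat m+\osc_{B_\theta}Dv\leq\frac{A^C\theta}{\vartheta r_0}\leq\frac1A .\qedhere
\]
\end{proof}

\section{Continuity of the density}\label{sec:comp}
We return to the objects of Section \ref{sec:trunc}. For $M'\geq1$ and $N=(M')^\alpha$, take $\sqrt N\,t$ as the new time variable and replace
\begin{align}\label{scaling}
m\ \text{ by }\ \frac m{M'},\qquad(b,u,u_n,\mu)\ \text{ by }\ \frac{(b,u,u_n,\mu)}{\sqrt N},\qquad(V,\pi,\pi_n,e_n)\ \text{ by }\ \frac{(V,\pi,\pi_n,e_n)}N .
\end{align}
This preserves \eqref{FP}, \eqref{DPP}, \eqref{sub}, \eqref{defect} and Lemma \ref{optimal}. The total mass becomes $\mathfrak m=1/M'$, and the relation $\pi=f_{M'}(m)$ becomes $\pi=f(m)$. We call the rescaled game \emph{normalised} on an open time interval $I$ if, on $I\times\R^d$,
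\[
\pi=f(m),\qquad[\mu]\leq1,\qquad\|V\|_{W^{1,\infty}}\leq1,\qquad\rho_1*u_n\leq1 .
\]
We assume this in the present section, and let $I'=\{t:[t-2,t+2]\subset I\}$. Constants depend only on $d,\alpha,\sigma$.

Fix $t_0\in I'$ and put $\gamma=\frac{1-\sigma}2$. Since $\pi=f(m)$ and $\mathfrak m\leq1$, we have $\rho_r*\pi_n\leq C\log\frac2r$ on $I$. By Lemmas \ref{HJB}(a) and \ref{Lholder}, on the strip $|t-t_0|\leq1$ and for $|X-Y|\leq1$,
\begin{align}\label{umod}
|u(X)-u(Y)|\leq C|X-Y|\log^4\tfrac2{|X-Y|},\qquad\|a\|_{C^\gamma}\leq C,\quad\text{where } a:=V+\LL u .
\end{align}
Let
\[
\mathcal M(r)=\sup_{x\in\R^d}\fint_{B_r(t_0,x)}m .
\]
Finally, let $\eps_1=\frac\gamma{2(d+1)}$ and $\kappa_0=\sqrt{\eps_1/C_1}$, with $C_1$ from Proposition \ref{first}. The next lemma is the central estimate. It uses no pointwise bound on $m$.

\begin{lemma}\label{excess}
There is $R_0\in(0,\frac13)$ with the following property. Let $R\leq R_0$, and assume $\mathcal M(3R)\leq1$. Put $A=1/\omega_{\kappa_0}(R)$, and let $B$ be a ball of radius $R^{1+\eps_1}$ centred at some $X_0=(t_0,x_0)$. Then there are constants $\bar m\in\R$ and $\bar b\in\R^d$ such that $\fint_B|m-\bar m|\leq4/A$, and
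\[
\text{either}\quad\fint_Bm\leq\frac4A,\qquad\text{or}\quad\fint_Bm|b-\bar b|^2\leq\frac2{A^2}\Big(1+\fint_Bm\Big).
\]
\end{lemma}

\begin{proof}
All balls are centred at $X_0$. We add $a(X_0)(t-t_0)$ to $u$ and $u_n$, and subtract $a(X_0)$ from $V$. This preserves \eqref{sub}, \eqref{defect} and \eqref{umod}, so we may assume $a(X_0)=0$. With $\lambda=R^\gamma$ we then have $|a|\leq C\lambda$ in $B_{3R}$. Note that as $R\to0$, $A$ grows faster than every power of $\log\frac1R$ and more slowly than every positive power of $\frac1R$.

\smallskip
\noindent1. (The competitor). Let $w=\varrho*u$, where $\varrho$ is an even space-time mollifier at scale $\lambda R$. For $R$ small, \eqref{umod} gives in $B_{2R}$
\[
|u-w|\leq A\lambda R,\qquad|\nabla w|\leq A,\qquad|\nabla^2w|\leq\frac A{\lambda R}.
\]
Mollifying \eqref{sub} and letting $n\to\infty$, we find $\Phi[w]\leq\varrho*\pi+C\lambda$ in $B_{2R}$.

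Let $\eta$ be a cut-off with $1_{B_R}\leq\eta\leq1_{B_{2R}}$ and $|\nabla\eta|\leq C\sqrt\eta/R$. We use Jensen's inequality, \eqref{Gprop}, $m=\beta(\pi)$, and $|\varrho*\eta-\eta|\leq C\lambda$. This gives
\begin{align}\label{E1}
\int\eta\,\big(G(\Phi[w])-G(\pi)\big)\leq C\lambda\int_{B_{3R}}(1+m)\leq C\lambda R^{d+1}.
\end{align}

Let $v$ minimise $\int_{B_R}G_\delta(\Phi[v])$ with boundary values $w$ and $\delta=\lambda$. Section \ref{sec:first} applies to $R^{-1}v(X_0+R\,\cdot)$, and we keep the notation $\psi$ and $\hat m$. Let $\hat u=v$ in $B_R$ and $\hat u=w$ in $B_{2R}\setminus B_R$, and let $\hat\pi=\Phi[\hat u]$. By \eqref{HH}, $|\nabla\hat u|\leq2A/\lambda$ and $|u-\hat u|\leq CAR$ in $B_{2R}$.

\smallskip
\noindent2. (Testing the FP equation). Use $\eta(u_n-\hat u)$ in \eqref{FP}. By \eqref{defect},
\[
(\partial_t+b\cdot D)(u_n-\hat u)=e_n-\pi_n-V-\LL u_n+\hat\pi-\tfrac12|D\hat u+b|^2 .
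\]
Let $n\to\infty$, using Lemmas \ref{optimal} and \ref{Lholder}. With $\varphi=\eta(u-\hat u)$ we obtain
\begin{align}\label{E2}
\int\eta m\Big(\pi-\hat\pi+\tfrac12|D\hat u+b|^2\Big)=\int m\Big(-\eta a+(u-\hat u)(\partial_t\eta+b\cdot D\eta)+\LL\varphi\Big).
\end{align}
The first term on the right contributes at most $C\lambda R^{d+1}$. The second vanishes in $B_R$. Outside $B_R$ we have $\hat u=w$, and so
\[
|u-\hat u|\,|\partial_t\eta+b\cdot D\eta|\leq CA\lambda\big(A+\sqrt\eta\,|D\hat u+b|\big)\leq CA^2\lambda+\tfrac14\eta|D\hat u+b|^2 .
\]
For the third term, we treat $|z|\leq R$ and $|z|>R$ separately and find
\[
|\varphi(t,x+z)-\varphi(t,x)|\leq CA\lambda^{-1}R^{1-\sigma}(1\wedge|z|^\sigma)=CA\lambda\,(1\wedge|z|^\sigma).
\]
For each $z$, this difference is supported in $B_{2R}(t_0,x_0)\cup B_{2R}(t_0,x_0-z)$. The integral of $m$ over this set is at most $CR^{d+1}$, because $\mathcal M(3R)\leq1$. Integrating in $\mu$ gives $\int m|\LL\varphi|\leq CA\lambda R^{d+1}$.

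\smallskip
\noindent3. (Comparison). Since $m=G'(\pi)$ and $G$ is convex,
\[
\mathcal B:=G(\hat\pi)-G(\pi)-m(\hat\pi-\pi)=\int_\pi^{\hat\pi}(\beta(s)-m)\,ds\geq0 .
\]
Adding \eqref{E1} and \eqref{E2}, we get
\[
\int\eta\Big(\mathcal B+\tfrac14m|D\hat u+b|^2\Big)+\int_{B_R}\big(G(\Phi[w])-G(\psi)\big)\leq CA^2\lambda R^{d+1}.
\]
By \eqref{gap} and $|G_\delta-G|\leq\lambda$, it follows that
\begin{align}\label{E3}
\fint_{B_R}\Big(\mathcal B+m|Dv+b|^2+\hat m|Dv-Dw|^2\Big)\leq CA^2R^\gamma .
\end{align}
Moreover $\fint_{B_R}\hat m\leq C$, by \eqref{Gprop}, the minimality of $v$, and \eqref{E1}. By the choice of $\kappa_0$,
\[
\theta=\exp(-C_1\log^2A)=R^{\eps_1}.
\]
So for $R$ small, Proposition \ref{first} applies, and its conclusion holds in $B=B_{\theta R}$.

\smallskip
\noindent4. (Conclusion). In $B$ we have $\hat\pi=\psi\leq C\log A$. Hence there is $h=A^{-C}$ such that $|\beta(s)-\beta(\psi)|\leq\frac1{2A}$ for $|s-\psi|\leq h$. If $|m-\beta(\psi)|>\frac1A$, then $|\pi-\psi|>h$, and the integral formula for $\mathcal B$ gives $\mathcal B\geq\frac h2|m-\beta(\psi)|$. Also $|\hat m-\beta(\psi)|\leq\beta(\delta)\leq\frac1A$. Thus
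\[
|m-\hat m|\leq\frac2A+A^C\mathcal B\quad\text{in } B .
\]
Since $\theta^{-(d+1)}R^\gamma=R^{\gamma/2}$, estimate \eqref{E3} gives for $R$ small
\[
\fint_B|m-\hat m|\leq\frac3A,\qquad\fint_Bm|Dv+b|^2\leq\frac1{A^2}.
\]
In the first case of Proposition \ref{first} take $\bar m=0$. In the second take $\bar m=\hat m(X_0)$ and $\bar b=-Dv(X_0)$.
\end{proof}

\begin{proposition}\label{cont}
There are $\mathfrak m_0,\kappa>0$ such that if $\mathfrak m\leq\mathfrak m_0$, then on $I'\times\R^d$,
\[
m\leq\tfrac12,\qquad|m(X)-m(Y)|\leq C\omega_\kappa(|X-Y|).
\]
Moreover, $b$ is continuous where $m>0$. Its modulus near a point depends only on lower bounds for the value of $m$ there and for the distance in time to $\partial I'$.
\end{proposition}

\begin{proof}
If $s=R^{1+\eps_1}$ is the radius of $B$ in Lemma \ref{excess}, then $1/A=\omega_{2\kappa}(s)$, where $2\kappa=\kappa_0/\sqrt{1+\eps_1}$. Let $s_k=2^{-k}s_0$. By \eqref{dini} we can fix $s_0\leq R_0^{1+\eps_1}$ such that $2^{d+4}\sum_k\omega_{2\kappa}(s_k)\leq\frac14$. Since $\mathcal M(r)\leq C\mathfrak m\,r^{-d}$, we can then fix $\mathfrak m_0$ such that $\mathcal M\leq\frac14$ on $[s_0,1]$. We claim that
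\[
\mathcal M(r)\leq\tfrac14+2^{d+4}\sum_{j<k}\omega_{2\kappa}(s_j)\leq\tfrac12\qquad\text{for } s_k\leq r\leq1 .
\]
Suppose this holds for some $k$. Then Lemma \ref{excess} applies to balls of radius $s_k$, because the corresponding $3R$ lies in $[s_k,1]$. So the average of $m$ over such a ball, and its average over a concentric ball of radius $r\in[s_{k+1},s_k]$, differ by at most $2^{d+4}\omega_{2\kappa}(s_k)$. This proves the claim for $k+1$.

Hence Lemma \ref{excess} applies to all balls of radius $s\leq s_0$ centred in $I'\times\R^d$. The mean oscillation of $m$ on such a ball is at most $8\omega_{2\kappa}(s)$. Campanato's telescoping argument and \eqref{dini} give the statements about $m$.

If $m(X_0)>0$, then $m\geq\frac12m(X_0)$ in a neighbourhood of controlled size. There the second alternative of Lemma \ref{excess} holds on all sufficiently small balls, and the same argument applies to $b$.
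\end{proof}

\section{Regularity of equilibria -- Proof of Theorem \ref{main}}\label{sec:pf1}

\noindent1. (Bounds independent of the truncation). By \eqref{upper}, there is $M_0\geq1$, depending only on the bounds for the data, with the following property. If $M'\geq M_0$ and $\pi=f_{M'}(m)$ on a time interval, then the scaling \eqref{scaling} gives a normalised game on the rescaled interval, with $\mathfrak m\leq\mathfrak m_0$. Put
\[
M_k=2^kM_0,\qquad\tau_k=2\sum_{j\geq k}M_j^{-\alpha/2}=CM_k^{-\alpha/2}.
\]
Consider the game of Section \ref{sec:trunc} with $M=M_J$. We claim that
\begin{align}\label{down}
m\leq\tfrac12M_k\quad\text{in } Q_{\tau_k},\qquad k=J,J-1,\dots,0 .
\end{align}
For $k=J$ this is Proposition \ref{cont} with $M'=M_J$. Suppose it holds for $k+1$. Then $m\leq M_k$ in $Q_{\tau_{k+1}}$, so $\pi=m^\alpha=f_{M_k}(m)$ there. Proposition \ref{cont} with $M'=M_k$ now gives \eqref{down} for $k$.

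The same proposition gives moduli of continuity in $Q_{\tau_k}$ for $m$, and for $b$ where $m>0$, that do not depend on $J\geq k$. In particular $\pi$ and $\pi_n$ are bounded there and have the spatial modulus $C_k\omega_{\kappa(\alpha\wedge1)}$. By Lemma \ref{HJB}(b), $u_n$ and $u$ are bounded in $W^{1,\infty}(Q_{\tau_k})$, uniformly in $n$ and in $J>k$.

In $Q_{\tau_k}$ the functions $\pi_n$ are continuous and converge uniformly to $m^\alpha$. By \eqref{DPP}, $u_n$ is a viscosity solution of $\Phi[u_n]=\pi_n+V+\LL u_n$ there. By stability, $u$ is a viscosity solution of the HJB equation in \eqref{MFG} in $Q_{\tau_k}$. By \eqref{defect} and Lemma \ref{optimal}, $b=-Du$ a.e.\ in $Q_{\tau_k}\cap\{m>0\}$.

\medskip
\noindent2. (Removing the truncation). Write $(u^J,m^J,b^J)$ for the objects of step 1. Along a subsequence, $u^J\to u$ and $m^J\to m$ locally uniformly in $Q$. For each $\tau$, the $m^J$ are uniformly bounded in $Q_\tau$ for $J$ large, and have mass $2\tau$ outside $Q_\tau$. So they are equi-integrable. By Lemma \ref{compact}, the flows converge to a flow $(m,b)$, and $mb=-mDu$. By Lemma \ref{compact} and Fatou's lemma,
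\[
\mathcal J_\infty(m,b)\leq\liminf_{J\to\infty}\,\min\mathcal J_{M_J}\leq\min\mathcal J_\infty .
\]
By Lemma \ref{exist}, $(m,b)$ is the unique equilibrium.

Part (a) follows from step 1, taking in \eqref{down} the least $k$ with $\tau_k<t\wedge(T-t)$. The Lipschitz bound and the viscosity property pass to the limit. By \eqref{lower}, \eqref{upper} and \eqref{moment}, the function $u(t)-g+C(T-t)$ is nonnegative, and its convolution with $\rho_1$ tends to zero uniformly as $t\to T$. This proves (b).

The functions $Du^J=-b^J$ are equicontinuous on compact subsets of $\Omega$ for $J$ large, so $Du$ is continuous in $\Omega$. By the HJB equation, so is $\partial_tu$.

\medskip
\noindent3. (Sobolev regularity in $\Omega$). Let $a=V+\LL u$ and $\mathbf a(\xi,a)=(-\xi_0+\frac12|\xi'|^2-a)^{1/\alpha}(-1,\xi')$. In $\Omega$ the FP equation reads
\begin{align}\label{ell}
-\nabla\cdot\mathbf a(\nabla u,a)=\LL^*m .
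\end{align}
Fix $p\geq2$ and work in small concentric balls $B_r\Subset\Omega$. There $(\nabla u,a)$ stays in a small convex set on which $\mathbf a$ is smooth and $D_\xi\mathbf a$ is positive definite. Let $U$ and $W$ be difference quotients of $u$ and $m$ in a spatial direction. Then $|U|\leq C$ on a whole strip, and
\[
-\nabla\cdot(\mathcal A\nabla U+\mathbf e)=\LL^*W,\qquad|\mathbf e|\leq C(1+|\LL U|),\qquad|W|\leq C(1+|\nabla U|+|\LL U|).
\]
The matrix $\mathcal A$ is elliptic and continuous, uniformly in the step size.

Let $Y(r)=\|\nabla U\|_{L^p(B_r)}$, which is finite, and split the operators at $|z|=\eps\leq1$. The small jumps in $\LL^*W$ contribute the $x$-divergence of $-\int_{|z|<\eps}\int_0^1zW(t,x-sz)\,ds\,d\mu$. The large jumps contribute a difference quotient of a function bounded by $C\eps^{-\sigma}$, and this is the divergence of a field with the same bound. So $\LL^*W=\dv\mathbf j$, and
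\[
\|\mathbf j\|_{L^p(B_r)}\leq C\eps^{1-\sigma}\|W\|_{L^p(B_{r+\eps})}+C\eps^{-\sigma},\qquad
\|\LL U\|_{L^p(B_r)}\leq C\eps^{1-\sigma}Y(r+\eps)+C\eps^{-\sigma}.
\]
We apply the interior $W^{1,p}$ estimate for divergence form equations with continuous coefficients \cite[Chapter 7]{GMa} on balls of radius $l$, and sum over a covering. This gives
\[
Y(r)\leq C\big\||\mathbf e|+|\mathbf j|\big\|_{L^p(B_{r+l})}+C/l .
\]
Take $\eps$ to be a small fixed multiple of $l$. Then $Y(r)\leq\frac12Y(r+3l)+C/l$. The standard iteration lemma \cite[Lemma 6.1]{Gi} bounds $Y$ on a smaller ball, independently of the step size.

Hence $\nabla Du$ and $Dm$ belong to $L^p_{\rm loc}(\Omega)$. Then so does $\LL^*m$, and by the FP equation so does $\partial_tm$. This proves (c). \qed

\section{Classical solutions -- Proofs of Theorem \ref{classical} and Proposition \ref{shock}}\label{sec:pf2}

\begin{proof}[Proof of Theorem \ref{classical}(a)]
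1. (Second order estimate). We use translations, as in \cite{PS,GM}. Let $\chi\in C_c^\infty(0,T)$ and $h\in\R^d$, and write $\varphi^\pm(t,x)=\varphi(t,x\pm\chi(t)h)$. Insert $u^++u^--2u$ in \eqref{FP}. Since the HJB equation holds a.e., we get
\[
\frac12\sum_\pm\int_Qm|Du^\pm-Du|^2=\sum_\pm\int_Qm\big((m^\alpha+V)^\pm-(m^\alpha+V)\big)-\int_Qm\chi'h\cdot(Du^+-Du^-).
\]
By H\"older's inequality, $\int m(m^\alpha)^\pm\leq\int m^{1+\alpha}$. By (A2), the terms with $V$ sum to at most $C|h|^2$. The last term is absorbed by Young's inequality, so the left side is at most $C|h|^2$. By Fatou's lemma, $\int_\Omega\chi^2m|D^2u|^2<\infty$. In particular $1_\Omega\,m|\Delta u|\in L^1(Q_\tau)$ for all $\tau>0$.

\smallskip
\noindent2. (No player jumps into the vacuum). Let $m_\eps=(m-\eps)^+\in W^{1,p}_{\rm loc}(Q)$. By Theorem \ref{main}(c), a.e.\ in $Q$,
\[
\partial_tm_\eps-\dv(m_\eps Du)=1_{\{m>\eps\}}(\LL^*m+\eps\Delta u).
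\]
On $\{m>\eps\}$ we have $\LL^*m\leq\LL^*m_\eps$. On $\{m\leq\eps\}$ we have $\LL^*m_\eps=\int m_\eps(t,x-z)\,d\mu\geq0$. Therefore
\[
1_{\{m=0\}}\int m_\eps(t,x-z)\,d\mu(z)\leq-\big(\partial_tm_\eps-\LL^*m_\eps-\dv(m_\eps Du)\big)+\eps1_{\{m>\eps\}}|\Delta u| .
\]
Let $\eps\to0$. The first term on the right tends to zero in distributions, by the FP equation. The second tends to zero in $L^1(Q_\tau)$, by step 1 and dominated convergence. By monotone convergence, $\int m(t,x-z)\,d\mu(z)=0$ for a.e.\ $(t,x)\notin\Omega$.

\smallskip
\noindent3. (Conclusion). Let $\mathcal V_t=\{x:m(t,x)=0\}$. By (L2) and the continuity of $m$, there is $r>0$ such that, for a.e.\ $t$, almost every point of $\mathcal V_t$ is the centre of a ball of radius $r$ contained in $\mathcal V_t$. If $|\mathcal V_t|>0$ for such a $t$, iteration gives $\mathcal V_t=\R^d$, which contradicts $\int m(t)=1$. Hence $|Q\setminus\Omega|=0$.

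Two functions satisfying Theorem \ref{main}(b) and (c) now have the same spatial gradient a.e., so their difference depends only on $t$. It is constant by the HJB equation, and zero by the terminal condition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classical}(b)]
By Theorem \ref{main}(c), $m$ and $Du$ are locally H\"older in $\Omega$ with every exponent below one. We claim that $\LL Du$ and $\LL^*m$ are locally H\"older in $\Omega$. Split $\mu$ by a smooth cut-off into a part supported in a small ball and a part with a density $k\in W^{1,1}(\R^d)$. The first part is handled as in Lemma \ref{Lholder}. For the second, up to reflecting $k$, it suffices to note that $k*Du=Dk*u$ and $k*m$ are Lipschitz in $Q_\tau$. For the time derivative of $k*m$ we use
\[
\partial_t(k*m)=\sum_j\partial_jk*(m\,\partial_ju)+(\LL^*k)*m,\qquad\LL^*k\in L^1(\R^d).
\]

By (A2), $Da$ is then locally H\"older in $\Omega$. Differentiating \eqref{ell} in $x_j$ gives a linear divergence form equation for $\partial_ju$ with H\"older coefficients and data. By Schauder theory \cite[Section 8.11]{GT}, $Du\in C^1(\Omega)$. The HJB equation shows that $Dm$ is continuous, and then the FP equation shows that $\partial_tm$ is continuous.
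\end{proof}

\begin{proof}[Proof of Proposition \ref{shock}]
Let $T=3$ and $g=0$. Let $V=V(x)$ be smooth, even and supported in $\{|x|<1\}$, with $0\leq V\leq V(0)=16$. Let $m_0$ be the centred Gaussian with covariance $\nu^{-1}I$. The constants in Theorem \ref{main} are uniform in $\nu\in(0,1]$. By uniqueness, $u$ is even in $x$.

Suppose that $u\in C^1(Q)$ for a sequence $\nu\to0$. Then $Du(t,0)=0$, and the HJB equation gives $-\partial_tu(t,0)\geq16-C\nu$ for $1\leq t\leq2$. Since $u\geq0$, we get $u(1,0)\geq16-C\nu$.

Along a subsequence, $u\to\bar u\geq0$ locally uniformly. The cost of the uncontrolled flow tends to zero, so $\min\mathcal J_\infty\to0$ and $m\to0$. Hence $\bar u$ is locally Lipschitz and $\Phi[\bar u]\leq16$ a.e. By \eqref{upper}, $\bar u=0$ for $|x|\geq2$. Integrating along a straight line gives
\[
\bar u(1,0)\leq\bar u(\tfrac54,2e_1)+\frac{2^2}{2\cdot\frac14}+\frac{16}4=12 .
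\]
This contradicts $\bar u(1,0)\geq16$.
\end{proof}

\appendix
\section{Existence and uniqueness of equilibria}\label{app}
We use the usual variational formulation \cite{LL,CGPT}.

\begin{lemma}\label{compact}
Let $(m_j,b_j)$ be flows with $m_j$ equi-integrable and $\int_Qm_j|b_j|^2\leq C$. Along a subsequence, $(m_j,m_jb_j)\rightharpoonup(m,mb)$ weakly in $L^1_{\rm loc}(\overline Q)$, where $(m,b)$ is a flow and $\mathcal I_0(m,b)\leq\liminf\mathcal I_0(m_j,b_j)$.
\end{lemma}
\begin{proof}
By the Cauchy-Schwarz inequality, $m_jb_j$ is equi-integrable. So weak limits exist, and the kinetic energy is lower semicontinuous by convexity. For $\varphi\in C_c^\infty(\R^d)$, the functions $t\mapsto\int\varphi\,dm_j(t)$ are equicontinuous by \eqref{FP}. We may therefore assume that $m_j(t)\to m(t)$ vaguely for every $t$.

Since $\LL\varphi$ is continuous and vanishes at infinity, the FP equation passes to the limit. For cut-offs $\chi_R=\chi(\cdot/R)$, both $D\chi_R$ and $\LL\chi_R$ tend to zero uniformly as $R\to\infty$. So $m(t)$ has mass one for every $t$, and the curve is weakly continuous. The remaining terms in $\mathcal I_0$ are lower semicontinuous because $V,g\geq0$.
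\end{proof}

\begin{lemma}\label{exist}
For $1\leq M\leq\infty$, $\mathcal J_M$ has a unique minimiser. A flow $(m,b)$ with $\mathcal J_M(m,b)<\infty$ is this minimiser if and only if it minimises $\mathcal I_{f_M(m)}$ among flows on which $\mathcal J_M$ is finite. In particular, there is exactly one equilibrium.
\end{lemma}
\begin{proof}
The uncontrolled flow satisfies $\|m(t)\|_{1+\alpha}\leq\|m_0\|_{1+\alpha}$, so it has finite cost. Since $F_M$ is convex and superlinear, existence follows from Lemma \ref{compact}. The problem is convex in $(m,mb)$. Strict convexity of $F_M$ determines $m$, and strict convexity of the kinetic energy then determines $b$ where $m>0$.

Let $(m,b)$ be the minimiser and $(\tilde m,\tilde b)$ another flow of finite cost. By the convexity of $\mathcal I_0$ in $(m,mb)$, for $s\in(0,1]$,
\[
0\leq\mathcal I_0(\tilde m,\tilde b)-\mathcal I_0(m,b)+\frac1s\int_Q\big(F_M(m+s(\tilde m-m))-F_M(m)\big).
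\]
As $s\to0$, the last term tends to $\int_Qf_M(m)(\tilde m-m)$ by monotone convergence. Hence $(m,b)$ minimises $\mathcal I_{f_M(m)}$. The converse follows from $F_M(\tilde m)\geq F_M(m)+f_M(m)(\tilde m-m)$.
\end{proof}

\end{document}
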